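\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Sobolev metrics have curvature of both signs]{A short proof that Sobolev metrics on diffeomorphism groups of tori have curvature of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khesin, Lenells, Misio\l ek and Preston proved that right-invariant $H^1$ metrics on the diffeomorphism group of a flat torus, including those of the Camassa-Holm and EPDiff equations, have sectional curvature of both signs. We give a short proof based on locality. If one vector field is constant on the support of another, then the curvature of their plane differs by a single term from the value for the constant field. When the second field concentrates, the sign of this term follows from the positivity of a Green's function on the circle.
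\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In 1966 Arnold \cite{A} identified the motions of an ideal fluid with geodesics of a right-invariant metric, and proposed the sign of the sectional curvature as an indicator of their stability. The Burgers, Camassa-Holm, Hunter-Saxton and EPDiff equations were later given similar descriptions. On the flat torus $\T^n=\R^n/\Z^n$ they all come from the right-invariant $a$-$b$-$c$ metric on the group $\Diff(\T^n)$ of smooth diffeomorphisms. Its value at the identity is
\begin{equation}\label{metric}
\llangle u,v\rrangle=\int_{\T^n}\Big(a\langle u,v\rangle+b\,\diver u\,\diver v+c\langle du^\flat,dv^\flat\rangle\Big)\,d\mu,
\end{equation}
where $a,b,c\ge0$. On the circle the last term is absent, so we set $c=0$ when $n=1$. If $a=0$ and $b,c>0$, then the null vectors of \eqref{metric} are the constant fields, and the metric is understood on the quotient of $\Diff(\T^n)$ by the translations.

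Our aim is to give a simple proof of the following result of Khesin, Lenells, Misio\l ek and Preston \cite[Theorems 6.3 and 7.1]{KLMP}.

\begin{theorem}\label{main}
Let $n\ge1$ and suppose that at least two of $a,b,c$ are positive. Then the metric \eqref{metric} has planes of strictly positive and planes of strictly negative sectional curvature.
\end{theorem}

The idea is as follows. Write the geodesic equation as $u_t=-B(u,u)$, and suppose that $u$ is constant near $x=0$, so that the medium moves rigidly there. Since $B$ is nonlocal, the field $z=B(u,u)$ need not be constant near $x=0$. If $v$ concentrates at $x=0$, then in the limit the curvature of the plane spanned by $u$ and $v$ is a linear function of $z'(0)$. Stretching and compression give opposite signs, and a shear gives both signs at once. It remains to produce these three deformations, which we do with a bump function.

Section \ref{prelim} fixes the notation and Section \ref{earlier} reviews earlier work. The proof of Theorem \ref{main} occupies Sections \ref{local}, \ref{circle} and \ref{shear}. The only geometric result it quotes is the general curvature formula for invariant metrics. Sections \ref{L2} and \ref{exact} are complements: they recover the statements of \cite{KLMP} on both signs for the $L^2$ metric and for exact volumorphisms.

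%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: the metric and its curvature}\label{prelim}

Let $[u,v]=\nabla_uv-\nabla_vu$, and define a symmetric bilinear map $B$ by
\begin{equation}\label{Bdef}
2\llangle B(u,v),w\rrangle=\llangle u,[w,v]\rrangle+\llangle v,[w,u]\rrangle\qquad\text{for all }w.
\end{equation}
Arnold's formula \cite{A} for the non-normalized sectional curvature $S(u,v)=\llangle R(u,v)v,u\rrangle$ reads
\begin{equation}\label{arnold}
\begin{split}
S(u,v)={}&\|B(u,v)\|^2-\llangle B(u,u),B(v,v)\rrangle-\tfrac34\|[u,v]\|^2\\
&-\tfrac12\llangle[u,[u,v]],v\rrangle-\tfrac12\llangle[v,[v,u]],u\rrangle .
\end{split}
\end{equation}
In this form it is also the standard formula for a homogeneous space \cite[7.30]{Besse}. It therefore applies when $a=0$, with $u$, $v$ and the values of $B$ taken to have mean zero. (The brackets need not be projected to mean zero, because constant fields are null.) Note that $S(u,v)\neq0$ forces $u$ and $v$ to span a plane.

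We have $\llangle u,v\rrangle=\int\langle Au,v\rangle\,d\mu$, where $A$ acts on the Fourier mode $k\in2\pi\Z^n$ by $a+b|k|^2$ in the direction of $k$ and by $a+c|k|^2$ in the orthogonal directions. Integration by parts in \eqref{Bdef} gives
\begin{equation}\label{Bgeneral}
AB(u,u)=\sum_i m_i\nabla u_i+\nabla_um+(\diver u)\,m,\qquad m=Au.
\end{equation}
If $a>0$, then $A$ is invertible on smooth fields. If $a=0$ and $b,c>0$, then it is invertible on smooth fields of mean zero. The right side of \eqref{Bgeneral} has mean zero, since translation invariance gives $\llangle u,[e,u]\rrangle=0$ for every constant field $e$. Thus $B$ exists in both cases, and $B(e,e)=0$.

Let $x,y$ be the first two coordinates. For Theorem \ref{main} we only need fields of the form $u=f(x)\partial_x+g(x)\partial_y$, with the second component omitted if $n=1$. On such fields $A$ acts componentwise by
\[
A_b=a-b\partial_x^2\qquad\text{and}\qquad A_c=a-c\partial_x^2 .
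\]
Hence \eqref{Bgeneral} says that $B(u,u)=z_1(x)\partial_x+z_2(x)\partial_y$, where
\begin{equation}\label{B}
A_bz_1=f'A_bf+(fA_bf)'+g'A_cg,\qquad A_cz_2=(fA_cg)'.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature of both signs: earlier work}\label{earlier}

The proof in \cite{KLMP} follows Arnold in evaluating the curvature on trigonometric polynomials. Its hardest part is negative curvature on the circle. Formula \eqref{arnold} is first rewritten in terms of a Christoffel map, through a long integration by parts that is not displayed. Two families of fields with specially chosen coefficients are then substituted, according to whether $a/(4\pi^2b)$ is below or above $0.34$, and the sign is reduced to that of a polynomial of degree four or six.\footnote{Rescaling the first family to a higher frequency would make the second unnecessary, but the curvature identity and the quartic would remain.} A further trigonometric computation handles $a=0$ and $b=0$ in higher dimensions. Our argument uses none of these steps. In exchange, it does not give their exact values of the curvature.

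The theorem is surveyed in \cite{BBM}. Fourier modes were also used to find both signs for an $H^{1/2}$ metric in \cite{BKP} and for the metric of the SQG equation in \cite{W}. Gallou\"et and Vialard \cite{GV} extended the Gauss-Codazzi formula of \cite[Appendix A]{KLMP} to the metric with $c=0$ on a general manifold. We know of no other proof of Theorem \ref{main}.

The ingredients below have precedents. Rouchon \cite{R} tested the curvature on localized fields to find negative directions for ideal fluids. Fields with disjoint supports are used in \cite[Section 5]{KLMP} to exhibit planes of zero curvature for the non-invariant $L^2$ metric. The positivity in Lemma \ref{green} is classical, and it underlies the unique continuation theorems for the Camassa-Holm equation in \cite{HMPZ,LP}. Finally, \eqref{Sconst} is an instance of the formula behind Milnor's lemma \cite[Lemma 1.2]{M} on directions with skew-adjoint adjoint action. Its values on Fourier modes appear in \cite[Theorem 6.2]{KLMP}.

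%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locality, concentration, and positivity}\label{local}

The first lemma isolates the one term of \eqref{arnold} through which two fields interact at a distance.

\begin{lemma}\label{locality}
Suppose that $u$ agrees with a constant field $e$ on a neighbourhood of $\supp v$, and let $z=B(u,u)$. If $a=0$, assume that $e=0$ and that $u,v$ have mean zero. Then
\[
S(u,v)=S(e,v)+\llangle v,[v,z]\rrangle .
\]
\end{lemma}

\begin{proof}
The fields $u-e$ and $v$ have disjoint supports. Brackets do not enlarge supports, and fields with disjoint supports are orthogonal. Hence $B(u-e,v)=0$ by \eqref{Bdef}, and replacing $u$ by $e$ changes no term of \eqref{arnold} except the second. That term vanishes for $e$. For $u$ it equals $-\llangle z,B(v,v)\rrangle=\llangle v,[v,z]\rrangle$.
\end{proof}

Next we let $v$ concentrate. Fix an odd function $\phi\in C_c^\infty(-\frac12,\frac12)$ with $\int\phi'^2=1$. For $0<\eps<1$ define a function of mean zero on the circle by
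\[
\phi_\eps(x)=\sqrt\eps\,\phi(x/\eps),\qquad |x|\le\tfrac12 .
\]
As $\eps\to0$ we have $\int\phi_\eps^2\to0$, while $(\phi_\eps')^2$ tends to the unit mass at $0$.

\begin{lemma}\label{limit}
Let $z=z_1(x)\partial_x+z_2(x)\partial_y$ be smooth. Let $v_\eps=\phi_\eps(x)\,\xi$, where $\xi=p\,\partial_x+q\,\partial_y$ is constant. Then
\begin{equation}\label{form}
\lim_{\eps\to0}\llangle v_\eps,[v_\eps,z]\rrangle=\tfrac12z_1'(0)\,(bp^2-cq^2)+c\,z_2'(0)\,pq .
\end{equation}
\end{lemma}

\begin{proof}
We insert $[v_\eps,z]=p\,\phi_\eps z'-z_1\phi_\eps'\,\xi$ into \eqref{metric}. The integral of a fixed smooth function against $\phi_\eps^2$ or $\phi_\eps\phi_\eps'$ tends to zero by the Cauchy-Schwarz inequality. The remaining terms are
\[
p\int(bp\,z_1'+cq\,z_2')(\phi_\eps')^2\,dx-(bp^2+cq^2)\int\phi_\eps'\,(z_1\phi_\eps')'\,dx .
\]
The last integral equals $\frac12\int z_1'(\phi_\eps')^2\,dx$, and \eqref{form} follows.
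\end{proof}

The following fact will control both $z_1'(0)$ and $z_2'(0)$.

\begin{lemma}\label{green}
Let $A_\beta=a-\beta\partial_x^2$ with $a\ge0$ and $\beta>0$. If $h\in C^\infty(S^1)$ is non-negative, is not identically zero, and vanishes at $0$, then $(A_\beta^{-1}h')'(0)>0$.
\end{lemma}

\begin{proof}
Comparing Fourier coefficients gives $\beta\,(A_\beta^{-1}h')'=G*h-h$. Here $G=1$ if $a=0$, and otherwise $G$ is the kernel of $aA_\beta^{-1}$, namely
\[
G(x)=\frac{\kappa\cosh\kappa(x-\frac12)}{2\sinh(\kappa/2)},\qquad 0\le x\le1,\quad\kappa=\sqrt{a/\beta}.
\]
In both cases $G>0$, so $(G*h)(0)>0=h(0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature of both signs: the circle}\label{circle}

On the circle we obtain the two signs by perturbing a rigid rotation in opposite directions. Only fields of the form $f(x)\partial_x$ occur, so the argument applies unchanged for every $n$ and $c$.

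\begin{proposition}\label{stretch}
Let $a,b>0$. Let $h\ge0$ be a smooth nonzero function on $S^1$ that vanishes near $0$, and set
\[
u=(1+th)\,\partial_x,\qquad v_\eps=\phi_\eps\,\partial_x .
\]
Then for all sufficiently small $t\neq0$ the limit of $S(u,v_\eps)$ as $\eps\to0$ is nonzero and has the sign of $t$.
\end{proposition}

\begin{proof}
Polarizing \eqref{B}, we find for any function $\psi(x)$ that
\begin{equation}\label{Bconst}
B(\partial_x,\psi\,\partial_x)=\big(\tfrac12\psi'+aA_b^{-1}\psi'\big)\,\partial_x .
\end{equation}
Let $v=\psi\,\partial_x$. Then $[\partial_x,v]=v'$ and $[v,[v,\partial_x]]=(\psi'^2-\psi\psi'')\,\partial_x$, so the five terms of \eqref{arnold} give
\begin{equation}\label{Sconst}
\begin{split}
S(\partial_x,v)&=\Big(\tfrac14\|v'\|^2+a\!\int\psi'^2+a^2\!\int\psi'A_b^{-1}\psi'\Big)-0\\
&\qquad-\tfrac34\|v'\|^2+\tfrac12\|v'\|^2-a\!\int\psi'^2
\;=\;a^2\!\int\psi'A_b^{-1}\psi' .
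\end{split}
\end{equation}
Since $0\le k^2/(a+bk^2)\le1/b$, this lies between $0$ and $(a^2/b)\int\psi^2$. In particular $S(\partial_x,v_\eps)\to0$.

Now $u=\partial_x$ near $x=0$. Writing $B(u,u)=z_1\partial_x$ and using Lemmas \ref{locality} and \ref{limit}, and then \eqref{Bconst} with $\psi=h$, we obtain
\[
\lim_{\eps\to0}S(u,v_\eps)=\tfrac b2\,z_1'(0)=ab\,(A_b^{-1}h')'(0)\,t+O(t^2).
\]
The coefficient of $t$ is positive by Lemma \ref{green}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature of both signs: higher-dimensional tori}

\subsection{The $a$-$b$-$c$ metric on $\Diff(\T^n)$: end of the proof}\label{shear}

When $c>0$ we can use a shear instead, and one field $u$ gives both signs.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{stretch} settles the case $a,b>0$. In the remaining cases $c>0$, and so $n\ge2$. Choose a smooth nonzero function $g(x)$ of mean zero that vanishes near $0$. Then $f=A_cg$ has the same properties. Set
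\[
u=f\,\partial_x+g\,\partial_y,\qquad v_\eps=\phi_\eps\,(p\,\partial_x+q\,\partial_y).
\]
By \eqref{B}, the second component of $z=B(u,u)$ satisfies $A_cz_2=(f^2)'$. Hence $z_2'(0)>0$ by Lemma \ref{green}. By Lemma \ref{locality} with $e=0$, the curvature $S(u,v_\eps)$ tends to the quadratic form \eqref{form} in $(p,q)$. The discriminant of this form is
\[
c^2z_2'(0)^2+bc\,z_1'(0)^2>0,
\]
so it takes both signs.
\end{proof}

\subsection{The $L^2$ metric on $\Diff(\T^n)$: template matching}\label{L2}

When $b=c=0$ the map $B$ is local, and the curvature can be evaluated directly. The computation is that of \cite[Proposition 7.2]{KLMP}, which we include for completeness.

\begin{proposition}
If $n\ge2$, $a>0$ and $b=c=0$, then the curvature of \eqref{metric} takes both signs.
\end{proposition}

\begin{proof}
Let $u=f(x)\partial_x$ and $v=g(x)\partial_y$. Then $[u,v]=fg'\partial_y$, and \eqref{B} gives $B(u,u)=3ff'\partial_x$, $B(v,v)=gg'\partial_x$ and $B(u,v)=\frac12(fg)'\partial_y$. Thus \eqref{arnold} becomes
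\[
S(u,v)=a\int\big(\tfrac14f'^2g^2-2ff'gg'\big)\,dx=a\int\big(\tfrac54f'^2+ff''\big)\,g^2\,dx .
\]
For $f=\sin2\pi x$ the coefficient of $g^2$ is positive at $0$ and negative at $\frac14$. We take $g$ supported near one or the other point.
\end{proof}

\subsection{The $\dot H^1$ metric on exact volumorphisms of $\T^2$}\label{exact}

Disjoint supports also give \cite[Corollary 7.5]{KLMP}. Here the Lie algebra consists of stream functions on $\T^2$ modulo constants, with bracket $\{f,g\}=f_xg_y-f_yg_x$. The metric \eqref{metric} with $a=b=0$ and $c=1$ becomes $\llangle f,g\rrangle=\int\Delta f\,\Delta g\,d\mu$, and \eqref{Bdef} gives $B(f,f)=\Delta^{-2}\{f,\Delta^2f\}$.

\begin{proposition}
The curvature of this metric takes both signs.
\end{proposition}

\begin{proof}
Put $Q_\zeta(g)=\llangle g,\{g,\zeta\}\rrangle$. If $f$ and $g$ have disjoint supports and $\zeta=B(f,f)$, then the proof of Lemma \ref{locality} shows that $S(f,g)=Q_\zeta(g)$. For any smooth $\zeta$ we have $\int\Delta g\,\{\Delta g,\zeta\}\,d\mu=0$, and therefore
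\[
Q_\zeta(g)=\int\Delta g\,\big(2\{g_x,\zeta_x\}+2\{g_y,\zeta_y\}+\{g,\Delta\zeta\}\big)\,d\mu .
\]
Let $\chi$ be a bump function and let $N\to\infty$ in $2\pi\Z$. Then $N^{-4}Q_\zeta(g)$ tends to $\int\chi^2\zeta_{xy}\,d\mu$ for $g=\chi\cos Nx$, and to its negative for $g=\chi\cos Ny$. So $Q_\zeta$ takes both signs on $C_c^\infty(U)$ whenever $U$ is open and $\zeta_{xy}\not\equiv0$ on $U$.

The operator $T=\partial_x^2\partial_y^2\Delta^{-2}$ enlarges the support of some smooth function $h$. Otherwise its convolution kernel would be supported at the origin, and its symbol, which is bounded and non-constant, would be a polynomial. Let $\psi=\Delta^{-2}h_{xy}$, so that $\psi_{xy}=Th$. By the previous paragraph, some $f$ with support disjoint from $\supp h$ has $Q_\psi(f)\ne0$. For $\zeta=B(f,f)$ we get
\[
\int\zeta_{xy}\,h\,d\mu=\llangle\zeta,\psi\rrangle=-Q_\psi(f)\neq0 .
\]
Hence $\zeta_{xy}\not\equiv0$ on $U=\{h\ne0\}$, and $S(f,g)$ takes both signs as $g$ ranges over $C_c^\infty(U)$.
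\end{proof}

\end{document}
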